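\documentclass[a4paper,10pt]{scrartcl}

\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Cov}{Cov}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gh}{\mathfrak{g}}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Poisson representability of the Ising model at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
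Forsstr\"om, Gantert and Steif asked whether the Ising model on $\bZ^d$, $d\ge2$, is Poisson representable at any temperature. They ruled this out at high temperature. Below the critical temperature, Bethuelsen and Forsstr\"om ruled it out for the plus state on $\bZ^2$ and for proper mixtures of the plus and minus states.

We answer the question completely: for every $d\ge2$ and every $\beta>0$, no Gibbs measure of the Ising model on $\bZ^d$ is Poisson representable. The same holds in every positive external field. In the other direction, we show that the model is Poisson representable as soon as the field is below a negative constant that depends only on the dimension.
\end{abstract}

\section{Introduction, main results and outline of the paper}\label{sec:intro}

We begin with the class of processes introduced by Forsstr\"om, Gantert and Steif~\cite{FGS}. Given a countable set $S$ and a $\sigma$-finite measure $\nu$ on the non-empty subsets of $S$, sample a Poisson process of sets with intensity $\nu$, and let $X^\nu\in\{0,1\}^S$ be the indicator of their union. A process with the law of some $X^\nu$ is called \emph{Poisson representable}, and $\cR(S)$ is the class of these processes. We identify a configuration in $\{0,1\}^S$ with the set where it equals $1$. For finite $A\subseteq S$, let $\cS_A^\cup$ be the family of sets that meet $A$, and $\cS_A^\cap$ the family of sets that contain $A$. The law of $X^\nu$ is determined by
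\begin{equation}\label{eq:void}
\bP\bigl(X^\nu(A)\equiv0\bigr)=e^{-\nu(\cS_A^\cup)}.
\end{equation}

Let $\cG(\beta,h)$ be the set of Gibbs measures of the Ising model on $\bZ^d$ with formal weight
\[
\exp\Bigl(\beta\sum_{\{x,y\}\colon x\sim y}\sigma_x\sigma_y+h\sum_x\sigma_x\Bigr),\qquad \sigma\in\{-1,1\}^{\bZ^d},
\]
where $\beta>0$ and $h\in\bR$. We write $\mu^\pm_{\beta,h}$ for the plus and minus states and $\beta_c$ for the critical inverse temperature, and we view spins as a $\{0,1\}$-valued process through $X(x)=(1+\sigma_x)/2$. We use freely the FKG and Griffiths inequalities and the uniqueness of the Gibbs measure for $h\ne0$; see~\cite{FV}.

On $\bZ$ the Ising model is Poisson representable~\cite[Theorem 3.1]{FGS}. Question~2 in~\cite[Section 8]{FGS} asks whether this ever happens for $d\geq2$. The known answers at $h=0$ are all negative, and cover the following cases:
\begin{itemize}[itemsep=0pt]
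\item sufficiently small $\beta$, by~\cite[Theorem 6.3]{FGS};
\item the plus state for $d=2$ and $\beta>\beta_c$, by Bethuelsen and Forsstr\"om~\cite[Theorem 1.1]{BF};
\item proper mixtures of the plus and minus states for $\beta>\beta_c$, by~\cite[Theorem 1.2]{BF}.
\end{itemize}
These results do not reach the rest of the interval $(0,\beta_c]$, the plus state for $d\ge3$, or the minus state for $\beta>\beta_c$. The minus state is the decisive case: as observed in~\cite[Remark 2.4]{BF}, where it is left open, it is representable whenever some Gibbs measure is. Our first main result settles all cases.

\begin{theorem}\label{thm:zero}
Let $d\ge2$ and $\beta>0$, and let $X\sim\mu$ for any $\mu\in\cG(\beta,0)$. Then $X\notin\cR(\bZ^d)$.
\end{theorem}

The proof, given in Section~\ref{sec:zero}, has two steps. First, a Poisson representation forces uniqueness of the Gibbs measure and exponential decay of correlations. Second, under these two properties, the intensity of the sets that contain the four corners of a suitable large square is negative. For the first step we show that the intensity has an exponential moment. The link between such moments and domination by product measures is due to Spinka~\cite[Theorem 1.5]{Spinka}.

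It is remarked in~\cite{FGS} that the high temperature argument tolerates an external field. We remove the restriction on the temperature for all positive fields.

\begin{theorem}\label{thm:positive}
Let $d\ge2$ and $\beta>0$. There is $\varepsilon=\varepsilon(d,\beta)>0$ such that $X\notin\cR(\bZ^d)$ whenever $h>-\varepsilon$ and $X\sim\mu\in\cG(\beta,h)$.
\end{theorem}

Here the square is replaced by a triangle, and the main input is a quantitative form of the GHS inequality, Lemma~\ref{lem:star3}.

Our third result shows that some restriction on the field is necessary. The closest earlier positive results are those of Forsstr\"om~\cite{F} for Markov chains with few ones, indexed by finite trees or by infinite trees with one branch point.

\begin{theorem}\label{thm:negative}
For every $d\geq 2$ there is $h_0=h_0(d)<\infty$ such that the following holds. If $\beta>0$, $h\le-h_0$ and $X\sim\mu^-_{\beta,h}$, then $X\in\cR(\bZ^d)$.
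\end{theorem}

Since $h_0$ does not depend on $\beta$, Theorems~\ref{thm:positive} and~\ref{thm:negative} give a dichotomy in the physical parametrization $h=\beta H$. If $H\ge0$, the model is not Poisson representable at any temperature. If $H<0$, it is Poisson representable at all sufficiently low temperatures. We do not locate the transition inside the interval $[-h_0,0)$; see Remark~\ref{rem:open}.

\subsection*{Outline of the paper}

Section~\ref{sec:zero} starts with a general estimate for Poisson representable processes, Proposition~\ref{prop:tilt}. We then derive its consequences for the Ising model and prove Theorem~\ref{thm:zero}. Section~\ref{sec:positive} contains the proof of Theorem~\ref{thm:positive}. In Section~\ref{sec:negative} we prove Theorem~\ref{thm:negative} by means of a block dynamics.

\section{Proof of Theorem~\ref{thm:zero}}\label{sec:zero}

\subsection{Exponential moments for Poisson representable processes}

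The following proposition compares the exponential moments of an intensity measure with an exponential tilt of the process. Part~(b) is a finite volume counterpart of the necessity statement in~\cite[Theorem 1.5]{Spinka}.

\begin{proposition}\label{prop:tilt}
Let $S$ be finite, $o\in S$, and $X=X^\nu$ for a finite measure $\nu$. For $\lambda>0$, let $\bP_\lambda$ be the probability measure with density proportional to $e^{\lambda|X|}$ with respect to $\bP$.
\begin{enumerate}[label=(\alph*)]
\item We have $\bP_\lambda(X(o)=0)\ge\exp\bigl(-\sum_{K\ni o}\nu(K)e^{\lambda|K|}\bigr)$.
\item If $\bP_\lambda\bigl(X(x)=0\mid X(S\setminus\{x\})\bigr)\ge\delta>0$ almost surely for every $x\in S$, then
\[
\sum_{K\ni o}\nu(K)e^{\lambda\delta|K|}\le1/\delta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X'$ be the union of the Poisson sets that do not contain $o$. It is independent of the sets that contain $o$, and $X=X'$ on the event $\{X(o)=0\}$. Therefore
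\[
\bE\bigl[e^{\lambda|X|};X(o)=0\bigr]=e^{-\sum_{K\ni o}\nu(K)}\,\bE e^{\lambda|X'|}.
\]
Bounding $|X|$ by $|X'|$ plus the total size of the Poisson sets containing $o$ gives
\[
\bE e^{\lambda|X|}\le\exp\Bigl(\sum_{K\ni o}\nu(K)(e^{\lambda|K|}-1)\Bigr)\,\bE e^{\lambda|X'|}.
\]
The quotient of these two relations is~(a).

For $K\ni o$, the event that exactly one Poisson set contains $o$, and that this set is $K$, has probability $\nu(K)\bP(X(o)=0)$. These events are disjoint, so
\[
\bE e^{\lambda|X|}\ge\sum_{K\ni o}\nu(K)\,\bP(X(o)=0)\,\bE e^{\lambda|X'\cup K|}
=\sum_{K\ni o}\nu(K)\,\bE\bigl[e^{\lambda|X|}e^{\lambda|K\setminus X|};X(o)=0\bigr].
\]
After dividing by the left-hand side, this reads
\[
1\ge\sum_{K\ni o}\nu(K)\,\bP_\lambda(X(o)=0)\,\bE_\lambda\bigl[e^{\lambda|K\setminus X|}\bigm|X(o)=0\bigr].
\]
By assumption, $\bP_\lambda(X(o)=0)\ge\delta$ and $\bE_\lambda[\,|K\setminus X|\mid X(o)=0]\ge\delta|K|$. Jensen's inequality now gives~(b).
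\end{proof}

\subsection{Consequences of a Poisson representation for the Ising model}

From now on $o$ is the origin of $\bZ^d$. For finite $A\subset\bZ^d$, let $e(A)$ be the number of edges inside $A$, and let $\partial A$ be the outer vertex boundary. Put
\[
b\coloneqq e^{4\beta},\qquad z\coloneqq e^{2h}b^{-d},\qquad Z(\Lambda)\coloneqq\sum_{D\subseteq\Lambda}z^{|D|}b^{e(D)}.
\]
Let $\mu_\Lambda^-$ be the Ising measure on a finite set $\Lambda$ with minus boundary conditions. It gives the event $\{X=D\}$ probability $z^{|D|}b^{e(D)}/Z(\Lambda)$. For finite non-empty $K$ define
\begin{equation}\label{eq:nu}
\nu_{\beta,h}(K)\coloneqq\sum_{I\subseteq K}(-1)^{|K\setminus I|}\log Z(I),
\quad\text{so that}\quad
\log Z(I)=\sum_{\emptyset\ne K\subseteq I}\nu_{\beta,h}(K).
\end{equation}
The next lemma collects facts that are essentially contained in~\cite[Lemmas 2.12 and 2.14, Proposition 3.7]{FGS} and~\cite[Remark 2.4]{BF}.

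\begin{lemma}\label{lem:reduction}
Let $\beta>0$, $h\in\bR$ and $\nu=\nu_{\beta,h}$.
\begin{enumerate}[label=(\alph*)]
\item If $K$ is not connected, then $\nu(K)=0$.
\item If some $\mu\in\cG(\beta,h)$ is Poisson representable, then $\nu\ge0$.
\item If $\nu\ge0$, then $X^\nu\sim\mu^-_{\beta,h}$, and $X^{\nu|_{\cP(\Lambda)}}\sim\mu_\Lambda^-$ for every finite $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ splits into two non-empty parts $K_1,K_2$ with no edge between them, then $\log Z(I)=\log Z(I\cap K_1)+\log Z(I\cap K_2)$ for $I\subseteq K$. The alternating sum in~\eqref{eq:nu} then vanishes, which is~(a).

Suppose that $X^{\nu'}\sim\mu\in\cG(\beta,h)$, and let $I\subseteq K$. By the Gibbs property,
\[
\mu\bigl(X(K\setminus I)\equiv0\mid X(\partial K)\equiv0\bigr)=Z(I)/Z(K).
\]
Apply~\eqref{eq:void} to the left-hand side and compare with the case $I=\emptyset$. This gives
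\[
\log Z(I)=\nu'\bigl(\{\Delta\colon\Delta\cap\partial K=\emptyset,\ \emptyset\ne\Delta\cap K\subseteq I\}\bigr).
\]
By M\"obius inversion, $\nu(K)=\nu'(\{\Delta\colon\Delta\cap(K\cup\partial K)=K\})\ge0$, which is~(b).

Finally, for $A\subseteq\Lambda$ we have
\[
\mu_\Lambda^-(X(A)\equiv0)=Z(\Lambda\setminus A)/Z(\Lambda)=\exp\Bigl(-\sum_{K\subseteq\Lambda\colon K\cap A\ne\emptyset}\nu(K)\Bigr).
\]
Together with~\eqref{eq:void} and the limit $\Lambda\uparrow\bZ^d$, this proves~(c).
\end{proof}

Let $G(x)\coloneqq\Cov(\sigma_o,\sigma_x)$ under $\mu^-_{\beta,h}$.

\begin{proposition}\label{prop:massive}
Suppose that $h\ge0$ and $\nu_{\beta,h}\ge0$. Then the following holds.
\begin{enumerate}[label=(\alph*)]
\item The set $\cG(\beta,h)$ has only one element.
\item The limit $\xi(x)\coloneqq-\lim_{n\to\infty}n^{-1}\log G(nx)$ exists for every $x\in\bZ^d$. It extends to a norm on $\bR^d$ that is invariant under the linear symmetries of $\bZ^d$.
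\end{enumerate}
\end{proposition}

\begin{proof}
Write $\nu=\nu_{\beta,h}$. Tilting $\mu_\Lambda^-$ by $e^{\lambda|X|}$ changes the field to $h+\lambda/2$. Hence Proposition~\ref{prop:tilt}(b) applies with $\lambda=1$ and $\delta=(1+ezb^{2d})^{-1}$, for every $\Lambda\ni o$. Letting $\Lambda\uparrow\bZ^d$, we find that
\begin{equation}\label{eq:moment}
\sum_{K\ni o}\nu(K)e^{\delta|K|}\le1/\delta.
\end{equation}

For $\lambda>0$ the Gibbs measure with field $h+\lambda/2$ is unique, and it dominates $\mu^+_{\beta,h}$. Thus Proposition~\ref{prop:tilt}(a) gives
\[
\mu^+_{\beta,h}(X(o)=0)\ge\mu^-_{\beta,h+\lambda/2}(X(o)=0)\ge\exp\Bigl(-\sum_{K\ni o}\nu(K)e^{\lambda|K|}\Bigr).
\]
By~\eqref{eq:moment} and dominated convergence, the right-hand side tends to $p\coloneqq\mu^-_{\beta,h}(X(o)=0)$ as $\lambda\downarrow0$. The plus and minus states therefore have the same magnetization, and~(a) follows.

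By~\eqref{eq:void}, for $x\ne o$,
\[
G(x)=4p^2\bigl(e^{\nu(\cS^\cap_{\{o,x\}})}-1\bigr).
\]
A connected set containing $o$ and $x$ has more than $\|x\|_1$ elements. So~\eqref{eq:moment} and Lemma~\ref{lem:reduction}(a) give $G(x)\le Ce^{-\delta\|x\|_1}$. Also $G(e_1)>0$, because
\[
\nu(\{o,e_1\})=\log\frac{1+2z+bz^2}{(1+z)^2}>0.
\]
Next, $G(x+y)\ge G(x)G(y)$. For $h=0$ this is Griffiths' inequality, since the magnetization vanishes by~(a). For $h>0$ it is an inequality of Graham~\cite{Graham1}, which is also proved in Lemma~\ref{lem:star3} below. Hence $-\log G$ is finite and subadditive, and Fekete's lemma shows that $\xi$ exists. The function $\xi$ is subadditive, satisfies $\xi(nx)=n\xi(x)$ for $n\geq 1$, has the symmetries of $G$, and obeys $\xi(x)\ge\delta\|x\|_1$. It therefore extends to a norm.
\end{proof}

\subsection{Four points at zero field}

For a set $A$ of four distant points, $\nu(\cS_A^\cap)$ equals the Ursell function of $A$ up to products of three pair correlations. The Ursell function is negative. The next lemma, a consequence of Lebowitz's inequalities, bounds its size from below by a star with four legs. We will choose $A$ so that this star outweighs the error terms.

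For distinct $x_1,\dots,x_4$, write $G_{ij}=\av{\sigma_{x_i}\sigma_{x_j}}$, $G_{1234}=\av{\sigma_{x_1}\sigma_{x_2}\sigma_{x_3}\sigma_{x_4}}$ and
\[
U_4\coloneqq G_{1234}-G_{12}G_{34}-G_{13}G_{24}-G_{14}G_{23}.
\]

\begin{lemma}\label{lem:star4}
Suppose that $h=0$ and that the Gibbs measure is unique. Then, for distinct $x_1,\dots,x_4\in\bZ^d\setminus\{o\}$,
\[
-U_4\ge2\prod_{i=1}^4G(x_i).
\]
\end{lemma}

\begin{proof}
It suffices to prove this in a finite box with free boundary conditions. Condition on $\sigma_o=1$. By spin flip symmetry, even correlations do not change, and $\sigma_{x_i}$ gets mean $m_i\coloneqq\av{\sigma_o\sigma_{x_i}}$. The conditioned measure is a ferromagnet with non-negative fields. Take two independent samples $\sigma,\sigma'$ from it, and put $t_i=\sigma_{x_i}+\sigma'_{x_i}$ and $q_i=\sigma_{x_i}-\sigma'_{x_i}$. Lebowitz's inequality~\cite{Lebowitz} states that, for such a ferromagnet,
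\[
\bE[t_it_jq_kq_l]\le\bE[t_it_j]\,\bE[q_kq_l].
\]
Add the instances $(i,j,k,l)=(1,2,3,4)$ and $(3,4,1,2)$. The terms involving three-point functions cancel, and we are left with
\[
4\bigl(G_{1234}+G_{12}G_{34}-G_{13}G_{24}-G_{14}G_{23}\bigr)\le8\bigl(G_{12}G_{34}-m_1m_2m_3m_4\bigr).
\]
This is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Suppose that some $\mu\in\cG(\beta,0)$ is Poisson representable. By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:massive}, we have $\nu=\nu_{\beta,0}\ge0$, and $X^\nu$ is distributed as the unique Gibbs measure. In particular, odd correlations vanish.

Let $A=\{x_1,\dots,x_4\}$ be as in Lemma~\ref{lem:star4}, and let $\gamma\coloneqq\max_{i<j}G_{ij}$. For $B\subseteq A$, let $s_B$ be the sum of $G_{ij}$ over the unordered pairs in $B$. Then $\bP(X(B)\equiv0)=2^{-|B|}(1+s_B)$ for $B\ne A$, and $\bP(X(A)\equiv0)=2^{-4}(1+s_A+G_{1234})$. By~\eqref{eq:void} and inclusion--exclusion,
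\begin{align*}
\nu(\cS_A^\cap)&=\sum_{B\subseteq A}(-1)^{|B|}\log\bP(X(B)\equiv0)\\
&=\log(1+s_A+G_{1234})-\sum_{|B|=3}\log(1+s_B)+\sum_{|B|=2}\log(1+s_B).
\end{align*}
We have $0\le G_{1234}\le3\gamma^2$ by Griffiths' inequality and Lemma~\ref{lem:star4}. Expand the logarithms to second order. Each pair lies in two triples, and each two intersecting pairs lie in one triple. Thus the linear terms sum to $G_{1234}$, and
\[
s_A^2-\sum_{|B|=3}s_B^2+\sum_{|B|=2}s_B^2=2\bigl(G_{12}G_{34}+G_{13}G_{24}+G_{14}G_{23}\bigr).
\]
It follows that $\nu(\cS_A^\cap)=U_4+O(\gamma^3)$. Since $\nu\ge0$, Lemma~\ref{lem:star4} gives an absolute constant $C$ with
\begin{equation}\label{eq:four}
\prod_{i=1}^4G(x_i)\le C\max_{i<j}G(x_i-x_j)^3.
\end{equation}

Identify $\bZ^2$ with the span of $e_1$ and $e_2$, and let $R$ be the rotation of this plane by $\pi/2$. For $x\in\bZ^2\setminus\{o\}$, apply~\eqref{eq:four} with $x_i=nR^ix$ and let $n\to\infty$. We get
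\[
4\xi(x)\ge3\min\bigl\{\xi(x-Rx),\,2\xi(x)\bigr\}=3\xi(x-Rx),
\]
where the equality holds by the triangle inequality. Use this for $x$ and for $x-Rx$, and note that $(1-R)^2=-2R$. Then
\[
16\xi(x)\ge12\xi(x-Rx)\ge9\xi(-2Rx)=18\xi(x).
\]
This is impossible, since $\xi$ is a norm.
\end{proof}

\begin{remark}
The proof shows that $\nu_{\beta,0}(K)<0$ for some finite $K$. The proof of Lemma~\ref{lem:reduction}(b) uses the Gibbs property only in $K$. Hence the Ising model in a finite region containing a translate of $K\cup\partial K$ is not Poisson representable, whatever the boundary conditions. This extends~\cite[Remark 2.2]{BF}.
\end{remark}

\section{Proof of Theorem~\ref{thm:positive}}\label{sec:positive}

\subsection{Three points in a positive field}

We need two lemmas. Write $G(x,y)=\Cov(\sigma_x,\sigma_y)$, and let $U_3(x,y,u)$ be the joint cumulant of $\sigma_x,\sigma_y,\sigma_u$. The GHS inequality~\cite{GHS} says that $U_3\le0$ in non-negative fields. The first inequality below is Graham's~\cite{Graham1}. The second is related to his strengthening of the GHS inequality~\cite{Graham2}, but the centre $o$ need not be one of the three points.

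\begin{lemma}\label{lem:star3}
Let $h>0$. For all $x,y,u\in\bZ^d$,
\[
G(x,y)\ge G(o,x)G(o,y)\qquad\text{and}\qquad-U_3(x,y,u)\ge2h\,G(o,x)G(o,y)G(o,u).
\]
\end{lemma}

\begin{lemma}\label{lem:triangle}
Let $\xi$ be a norm on $\bR^2$ that is invariant under rotation by $\pi/2$. There are $x_1,x_2,x_3\in\bZ^2$ with
\[
\xi(x_1)+\xi(x_2)+\xi(x_3)<2\min_{i<j}\xi(x_i-x_j).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By Lemma~\ref{lem:reduction}(b), it suffices to show that $\nu_{\beta,h}$ takes a negative value. For $h=0$ it does, by Theorem~\ref{thm:zero} and Lemma~\ref{lem:reduction}(c). Each $\nu_{\beta,h}(K)$ is continuous in $h$, so the same is true for $|h|<\varepsilon$, for some $\varepsilon>0$.

Now let $h>0$, and suppose that $\nu=\nu_{\beta,h}\ge0$. Let $A=\{x_1,x_2,x_3\}$ consist of three distinct points, and put
\[
p\coloneqq\bP(X(o)=0),\qquad a_{ij}\coloneqq\frac{G(x_i-x_j)}{4p^2},\qquad a\coloneqq-\frac{U_3(x_1,x_2,x_3)}{8p^3}.
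\]
Since $1-X=(1-\sigma)/2$, we have $\bP(X(\{x_i,x_j\})\equiv0)=p^2(1+a_{ij})$ and $\bP(X(A)\equiv0)=p^3(1+a_{12}+a_{13}+a_{23}+a)$. Inclusion--exclusion yields
\[
0\le\nu(\cS_A^\cap)=\log\frac{(1+a_{12})(1+a_{13})(1+a_{23})}{1+a_{12}+a_{13}+a_{23}+a}.
\]
Thus $a\le a_{12}a_{13}+a_{12}a_{23}+a_{13}a_{23}+a_{12}a_{13}a_{23}$. By Lemma~\ref{lem:star3}, there is $C=C(d,\beta,h)$ with
\[
G(x_1)G(x_2)G(x_3)\le C\max_{i<j}G(x_i-x_j)^2.
\]
Replace $x_i$ by $nx_i$ and let $n\to\infty$. For the norm $\xi$ of Proposition~\ref{prop:massive}, we obtain $\sum_i\xi(x_i)\ge2\min_{i<j}\xi(x_i-x_j)$ for all distinct $x_1,x_2,x_3$. This contradicts Lemma~\ref{lem:triangle}, applied to the span of $e_1$ and $e_2$.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:star3} and Lemma~\ref{lem:triangle}}

The first proof uses the random current representation~\cite{GHS,Aizenman}, in the spirit of~\cite{Graham1,Graham2}.

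\begin{proof}[Proof of Lemma~\ref{lem:star3}]
By uniqueness, we may work in a finite box $\Lambda$ with free boundary conditions. For the moment allow site-dependent fields $h_v\ge0$. Put $m_v=\av{\sigma_v}$. For $C\subseteq\Lambda$, let $m_v^C$ be the magnetization at $v$ in the model on $\Lambda\setminus C$ with free boundary conditions, with $m_v^C=0$ for $v\in C$. By Griffiths' inequalities, $\delta_v(C)\coloneqq m_v-m_v^C$ is non-negative and increasing in $C$.

Add a ghost vertex $\gh$, joined to each $v\in\Lambda$ with coupling $h_v$. The other edges have coupling $\beta$. A current $\mathbf n$ assigns a non-negative integer to each edge. It has weight $w(\mathbf n)=\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$, where $J_e$ is the coupling, and $\partial\mathbf n$ is the set of vertices of $\Lambda$ at which it has odd degree. Let $\mathcal Z_\Lambda$ be the total weight of the currents with $\partial\mathbf n=\emptyset$. This is the partition function divided by $2^{|\Lambda|}$. For an event $F$ depending on $\mathbf n_1+\mathbf n_2$, set
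\[
[A,B;F]\coloneqq\mathcal Z_\Lambda^{-2}\sum_{\partial\mathbf n_1=A,\ \partial\mathbf n_2=B}w(\mathbf n_1)w(\mathbf n_2)\mathbf 1_F.
\]
For the sure event, this equals $\av{\prod_{v\in A}\sigma_v}\av{\prod_{v\in B}\sigma_v}$. We write $v\leftrightarrow v'$ for connection by edges on which $\mathbf n_1+\mathbf n_2>0$, and $\mathcal C_v$ for the cluster of $v$. Abbreviate $\{v\}$ by $v$ and $(\{v\}\triangle\{v'\})\setminus\{\gh\}$ by $vv'$. The switching lemma~\cite{GHS,Aizenman} states that, for $v,v'\in\Lambda\cup\{\gh\}$,
\[
[A,B;F\cap\{v\leftrightarrow v'\}]=[A\triangle vv',B\triangle vv';F\cap\{v\leftrightarrow v'\}].
\]

Switching along $y\leftrightarrow\gh$ gives $m_xm_y=[xy,\emptyset;y\leftrightarrow\gh]$. Therefore
\begin{equation}\label{eq:cov}
G(x,y)=\sum_{C\subseteq\Lambda}k(C),\qquad\text{where }k(C)\coloneqq[xy,\emptyset;\mathcal C_y=C].
\end{equation}
On $\{\mathcal C_y=C\}$, both currents vanish on all edges leaving $C$, including the edges to $\gh$, and parity forces $x\in C$. So $k(C)$ equals $(\mathcal Z_{\Lambda\setminus C}/\mathcal Z_\Lambda)^2$ times a factor that does not depend on the fields. Differentiating~\eqref{eq:cov} in $h_u$, we get
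\begin{equation}\label{eq:ghs}
-U_3(x,y,u)=2\sum_{C\subseteq\Lambda}k(C)\delta_u(C)\ge2T\,\delta_u(\{o\}),\qquad\text{where }T\coloneqq\sum_{C\ni o}k(C).
\end{equation}
Also $G(x,y)\ge T$. It therefore suffices to prove that, when all fields equal $h$,
\begin{equation}\label{eq:twoclaims}
\delta_u(\{o\})\ge h\,G(o,u)\qquad\text{and}\qquad T\ge G(o,x)G(o,y).
\end{equation}

By~\eqref{eq:ghs}, $m_u$ is a concave function of $h_o\ge0$, with derivative $G(o,u)$. By Griffiths' inequalities, its value at $h_o=0$ is at least $m_u^{\{o\}}$. This proves the first claim in~\eqref{eq:twoclaims}.

For the second claim, we switch along $o\leftrightarrow y$ and then along $o\leftrightarrow\gh$:
\begin{equation}\label{eq:T}
\begin{split}
T&=[xo,oy;o\nleftrightarrow\gh]=\av{\sigma_x\sigma_o}\av{\sigma_o\sigma_y}-[x,y;o\leftrightarrow\gh]\\
&=\av{\sigma_x\sigma_o}\av{\sigma_o\sigma_y}-m_xm_y+[x,y;o\nleftrightarrow\gh].
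\end{split}
\end{equation}
For $C\subseteq\Lambda$ let $\pi(C)\coloneqq[\emptyset,\emptyset;\mathcal C_o=C]$. Summing over the currents outside $C$ shows that
\[
[x,\emptyset;\mathcal C_o=C]=\pi(C)m_x^C\qquad\text{and}\qquad[x,y;\mathcal C_o=C]=\pi(C)m_x^Cm_y^C.
\]
When a source lies in $C$, both sides vanish. Switching along $o\leftrightarrow\gh$ gives
\[
\sum_C\pi(C)=1-m_o^2\qquad\text{and}\qquad\sum_C\pi(C)m_x^C=m_x-\av{\sigma_x\sigma_o}m_o.
\]
Hence $\sum_C\pi(C)\delta_x(C)=m_oG(o,x)$, and likewise for $y$. Since $\delta_x\delta_y\ge0$,
\begin{align*}
[x,y;o\nleftrightarrow\gh]&=\sum_C\pi(C)\bigl(m_x-\delta_x(C)\bigr)\bigl(m_y-\delta_y(C)\bigr)\\
&\ge m_xm_y(1-m_o^2)-m_om_yG(o,x)-m_om_xG(o,y).
\end{align*}
Insert this into~\eqref{eq:T} and use $\av{\sigma_x\sigma_o}=G(o,x)+m_om_x$, and the same for $y$. All terms cancel except $G(o,x)G(o,y)$, and~\eqref{eq:twoclaims} follows.
\end{proof}

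\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
The inequality is strict and homogeneous, so it is enough to find points in $\bR^2$. By continuity there are $x,y$ with $\xi(x)=\xi(y)=\xi(x-y)=1$. They are linearly independent. Take
\[
x_1=-\frac{x+y}3,\qquad x_2=\frac{x+(x-y)}3,\qquad x_3=\frac{y+(y-x)}3.
\]
Then $\xi(x_i-x_j)=1$ for $i\ne j$, and $\xi(x_i)\le2/3$ for each $i$. Suppose that equality holds for all three $i$. By convexity, the unit circle of $\xi$ then contains the segments $[x,y]$, $[x,x-y]$, $[y,y-x]$ and their negatives. So the unit ball is the hexagon with vertices $\pm x,\pm y,\pm(x-y)$. But the rotation permutes these six vertices in orbits of size four, which is impossible.
\end{proof}

\section{Poisson representations in a negative field}\label{sec:negative}

In this section we prove Theorem~\ref{thm:negative}. For a finite set $V$, every function $f\colon\{0,1\}^V\to\bR$ has a unique expansion in the monomials $t^K\coloneqq\prod_{x\in K}t_x$, $K\subseteq V$. The coefficient of $t^K$ is $\sum_{I\subseteq K}(-1)^{|K\setminus I|}f(I)$. We call $f$ \emph{absolutely monotone} if all coefficients are non-negative. This property is preserved by sums, products, pointwise limits and setting variables to zero. In view of~\eqref{eq:nu}, our task is to show that $\log Z$ is absolutely monotone.

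We do this with a dynamics that preserves absolute monotonicity, an idea borrowed from the duality theory of spin systems~\cite[Chapter III]{Liggett}. To obtain a bound on $h$ that is uniform in $\beta$, we update cubes of side about $\beta$.

\subsection{Reduction to a single block}

Let $Q$ be a cube in $\bZ^d$ with $L$ sites along each side. For $t\in\{0,1\}^{Q\cup\partial Q}$, consider the Ising measure on $Q$ with boundary condition $t|_{\partial Q}$, conditioned to vanish at each $x\in Q$ with $t_x=0$. For $A\subseteq Q$, let $\rho_A^Q(t)$ be the probability of $\{X(A)\equiv1\}$ under this measure.

\begin{lemma}\label{lem:block}
There is $h_0=h_0(d)$ with the following property. For every $\beta>0$ there is $L\geq 1$ such that $\rho_A^Q$ is absolutely monotone for all $h\le-h_0$ and all $A\subseteq Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Take $h_0$ and $L$ from Lemma~\ref{lem:block}. Fix a finite set $\Lambda$, and cover it by disjoint cubes $Q_1,\dots,Q_m$ of side $L$. We consider functions $f(t,\eta)$ of $t,\eta\in\{0,1\}^\Lambda$, and extend $t$ and $\eta$ by zero outside $\Lambda$. Let $P_jf(t,\eta)$ be the expectation of $f(t,\eta')$, where $\eta'$ is obtained by resampling $\eta$ in $Q_j$ from the measure above, with parameters $t$ on $Q_j$ and $\eta$ on $\partial Q_j$. Then
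\[
P_j\bigl(t^K\eta^A\bigr)=t^K\,\eta^{A\setminus Q_j}\,\rho^{Q_j}_{A\cap Q_j}\bigl(t|_{Q_j},\eta|_{\partial Q_j}\bigr).
\]
By Lemma~\ref{lem:block}, $P\coloneqq P_1\cdots P_m$ preserves absolute monotonicity in $(t,\eta)$.

Fix $t$, and let $I$ be the set where $t=1$. Then $P$ acts as a Markov kernel on the configurations supported in $I$. All its transition probabilities are positive, and $\mu_I^-$ is stationary. Hence, for $x\in\Lambda$,
\[
\rho_x(t)\coloneqq\mu_I^-(X(x)=1)=\lim_{n\to\infty}(P^n\eta_x)(t,0)
\]
is absolutely monotone in $t$. So is
\[
\log Z(I)-\log Z(I\setminus\{x\})=-\log\bigl(1-\rho_x(t)\bigr)=\sum_{k\ge1}\frac{\rho_x(t)^k}k.
\]
By~\eqref{eq:nu}, the coefficient of $t^K$ on the left is $\nu_{\beta,h}(K)$ whenever $x\in K\subseteq\Lambda$. Thus $\nu_{\beta,h}\ge0$, and Lemma~\ref{lem:reduction}(c) completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:block}}

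\begin{proof}[Proof of Lemma~\ref{lem:block}]
Regard $Q\cup\partial Q$ as a graph whose edges are the lattice edges with at least one endpoint in $Q$. Each vertex of $\partial Q$ then has exactly one neighbour. Call $D\subseteq Q\cup\partial Q$ \emph{admissible} if it contains the neighbour of each vertex of $D\cap\partial Q$. For admissible $D$ put
\[
W(D)\coloneqq z^{|D\cap Q|}\,b^{e(D\cap Q)}\,(b-1)^{|D\cap\partial Q|}.
\]
Unions and intersections of admissible sets are admissible. Since $b^{t_y}=1+(b-1)t_y$, we have
\begin{equation}\label{eq:ratio}
\rho_A^Q(t)\sum_DW(D)t^D=\sum_{D\supseteq A}W(D)t^D.
\end{equation}
Here and below, sums over $D$ run over admissible sets.

\smallskip
\emph{Step 1: a recursion.}
Let $r(K)$ be the coefficient of $t^K$ in $\rho_A^Q$. Call $K$ \emph{good} if $A\subseteq K$ and every component of $K$ meets $A$. Good sets are admissible. If $A\not\subseteq K$, then $\rho_A^Q(I)=0$ for all $I\subseteq K$. If $K$ has a component $K_0$ that misses $A$, then, for $I\subseteq K$, the value $\rho_A^Q(I)$ does not depend on $I\cap K_0$. In both cases $r(K)=0$. For good $K$, comparing coefficients in~\eqref{eq:ratio} gives
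\begin{equation}\label{eq:recursion}
r(K)\sum_{D\subseteq K}W(D)=W(K)-\sum_{(K',D)}r(K')W(D).
\end{equation}
The last sum is over good $K'\subsetneq K$ and admissible $D$ with $K'\cup D=K$. We will show that
\begin{equation}\label{eq:key}
\sum_{(K',D)}W(K')W(D)\le W(K).
\end{equation}
Since $W(\emptyset)=1$, induction on $|K|$ in~\eqref{eq:recursion} then gives $0\le r(K)\le W(K)$ for all good $K$, which proves the lemma.

\smallskip
\emph{Step 2: counting the pairs.}
Given $(K',D)$, let $O\coloneqq K'\cap D$ and $F\coloneqq K\setminus K'\ne\emptyset$. Let $C$ be the set of edges between $F$ and $K'\setminus D$. By admissibility, $C$ is contained in the set $E(Q)$ of edges inside $Q$. Counting vertices and edges shows that
\[
W(K')W(D)=W(K)\,W(O)\,b^{-|C|}.
\]
Given $O$, the pair $(K',D)$ is determined by $F$. Consider the graph induced on $K\setminus O$, with the edges of $C$ deleted. The set $F$ is a union of components of this graph. Each of the components in $F$ contains a neighbour of $O$ or an endpoint of an edge of $C$, since otherwise it would be a component of $K$ that misses $A$. There are at most $2d|O\cap Q|+2|C|$ such vertices outside $O$. So $(O,C)$ arises from at most $4^{d|O\cap Q|+|C|}$ pairs, and $(\emptyset,\emptyset)$ arises from none. Therefore
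\begin{equation}\label{eq:count}
\frac1{W(K)}\sum_{(K',D)}W(K')W(D)\le\Xi\cdot(1+4/b)^{|E(Q)|}-1,
\quad\text{where }\Xi\coloneqq\sum_D4^{d|D\cap Q|}W(D).
\end{equation}

\smallskip
\emph{Step 3: bounding $\Xi$.}
For $U\subseteq Q$, let $\mathrm{out}(U)$ and $\mathrm{in}(U)$ be the numbers of edges from $U$ to $\partial Q$ and from $U$ to $Q\setminus U$. Sum over $D\cap\partial Q$, and use $2d|U|=2e(U)+\mathrm{out}(U)+\mathrm{in}(U)$. This gives
\[
\Xi=\sum_{U\subseteq Q}(4^de^{2h})^{|U|}\,b^{(\mathrm{out}(U)-\mathrm{in}(U))/2}.
\]
In each axis-parallel row of $Q$, split $U$ into maximal runs of consecutive sites. A run contributes $1$, $0$ or $-1$ to the exponent of $b$, according to whether it reaches both ends of its row, exactly one, or neither. There are at most $d|U|/L$ runs of the first kind. Let $j(U)$ be the number of runs of the last kind, and note that $j$ is additive over components. With $\theta\coloneqq4^de^{2h+4d\beta/L}$ we obtain
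\[
\Xi\le\sum_{U\subseteq Q}\theta^{|U|}b^{-j(U)}\le\exp\Bigl(\sum_{U\ne\emptyset\text{ connected}}\theta^{|U|}b^{-j(U)}\Bigr).
\]
A non-empty set $U$ with $j(U)=0$ contains a corner of $Q$: start at any of its points, and follow a run to an end of the row in each of the $d$ directions in turn. A given vertex lies in at most $(2d)^{2n}$ connected sets of size $n$. Hence
\begin{equation}\label{eq:Xi}
\log\Xi\le\bigl(2^d+L^d/b\bigr)\sum_{n\ge1}(4d^2\theta)^n.
\end{equation}

\smallskip
\emph{Step 4: choice of constants.}
Choose $\beta_1=\beta_1(d)\ge1$ so that $4d\lceil\beta\rceil^de^{-4\beta}\le1/4$ for all $\beta\ge\beta_1$. Let $L=\lceil\beta\rceil$ if $\beta\ge\beta_1$, and $L=1$ otherwise. We have $|E(Q)|\le dL^d$, and $E(Q)=\emptyset$ when $L=1$. So in both cases
\[
(1+4/b)^{|E(Q)|}\le e^{1/4},\qquad L^d/b\le1,\qquad\theta\le4^de^{2h+4d\beta_1}.
\]
By~\eqref{eq:Xi}, there is $h_0=h_0(d)$ such that $\Xi\le e^{1/4}$ for all $\beta>0$ and $h\le-h_0$. The right-hand side of~\eqref{eq:count} is then at most $e^{1/2}-1<1$. This proves~\eqref{eq:key}.
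\end{proof}

\begin{remark}\label{rem:open}
Fix $d\ge2$ and $\beta>0$. By Lemma~\ref{lem:reduction} and Theorems~\ref{thm:positive} and~\ref{thm:negative}, the set of fields for which the model is Poisson representable is closed, contains $(-\infty,-h_0]$, and is contained in $(-\infty,0)$. We do not know whether it is a half-line, nor whether its maximum tends to $0$ as $\beta\to\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aizenman}
M.~Aizenman. Geometric analysis of $\varphi^4$ fields and Ising models. Parts I and II. \emph{Comm. Math. Phys.} 86:1--48, 1982.

\bibitem{BF}
S.~A. Bethuelsen and M.~P. Forsstr\"om. Mixing for Poisson representable processes and consequences for the Ising model and the contact process. arXiv:2501.14445, 2025.

\bibitem{F}
M.~P. Forsstr\"om. Poisson representations for tree-indexed Markov chains. arXiv:2501.14428, 2025.

\bibitem{FGS}
M.~P. Forsstr\"om, N.~Gantert and J.~E. Steif. Poisson representable processes. arXiv:2401.13412, 2024.

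\bibitem{FV}
S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems: A Concrete Mathematical Introduction}. Cambridge University Press, 2017.

\bibitem{Graham1}
R.~Graham. Correlation inequalities for the truncated two-point function of an Ising ferromagnet. \emph{J. Stat. Phys.} 29:177--183, 1982.

\bibitem{Graham2}
R.~Graham. An improvement of the Griffiths--Hurst--Sherman inequality for the Ising ferromagnet. \emph{J. Stat. Phys.} 29:185--191, 1982.

\bibitem{GHS}
R.~B. Griffiths, C.~A. Hurst and S.~Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. \emph{J. Math. Phys.} 11:790--795, 1970.

\bibitem{Lebowitz}
J.~L. Lebowitz. GHS and other inequalities. \emph{Comm. Math. Phys.} 35:87--92, 1974.

\bibitem{Liggett}
T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{Spinka}
Y.~Spinka. Finitary codings and stochastic domination for Poisson representable processes. arXiv:2506.04797, 2025.

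\end{thebibliography}

\end{document}
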